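\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title{Optimal regularity of the characteristic speed\\ for scalar conservation laws with arbitrary smooth flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity of the characteristic speed $f'(u)$ for bounded entropy solutions of
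\[
\partial_t u+\partial_x f(u)=0,\qquad t>0,\ x\in\R,
\]
when nothing but smoothness is assumed of the flux. If $f'\in C^{k,\alpha}$, then at every positive time $f'(u)$ has locally finite $p$-variation for all $p>1+1/(k+\alpha)$, and this threshold cannot be lowered. For $f\in C^\infty$ every $p>1$ is admissible, which is the best possible statement in the whole scale of spaces $BV^\Phi$. This answers a question of Marconi, who proved $BV$ regularity when $f''$ has finitely many zeros of finite order. It also shows that the logarithmic space he suggested for general smooth fluxes is too small.
\end{abstract}

\section{Introduction and main results}

We consider the entropy solution of the Cauchy problem
\begin{equation}\label{eq:cl}
\partial_t u+\partial_x f(u)=0\quad\text{in }(0,\infty)\times\R,\qquad u(0,\cdot)=u_0\in L^\infty(\R).
\end{equation}
The flux $f$ may have infinitely many inflection points, points of infinite order flatness, and affine pieces. The solution itself then need not gain any regularity, as the case of a linear flux shows. We prove that the characteristic speed $f'(u)$ always does, and that the gain is governed by the smoothness of $f$. The estimate is Theorem~\ref{thm:main}, its optimality is Theorem~\ref{thm:sharp}, and Corollary~\ref{cor:smooth} gives the complete answer for $C^\infty$ fluxes.

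\head{Generalized variation.} A \emph{gauge} is a continuous increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. For a bounded measurable function $g$ on an interval $I$, let
\[
\Var_\Phi(g;I):=\inf_E\ \sup\Big\{\sum_{j=1}^N\Phi\big(|g(x_j)-g(x_{j-1})|\big):\ x_0<\dots<x_N,\ x_j\in E\Big\},
\]
where $E$ runs over the subsets of $I$ of full measure. We write $g\in BV^\Phi(I)$ if this quantity is finite. In that case $g$ has essential one-sided limits everywhere, and its right-continuous representative has finite $\Phi$-variation in the pointwise sense. For $\Phi(\eta)=\eta^p$ we write $\Var_p$ and $BV^{1/p}$. The case $p=1$ is the space $BV$.

\head{The characteristic speed and earlier results.} For convex fluxes, Oleinik's one-sided estimate~\cite{Ole} takes the form $\partial_x f'(u)\le 1/t$, so that $f'(u(t))\in BV_\loc$ for $t>0$. Bounds on the speed lie behind the sharp fractional regularity of $u$ in~\cite{BGJ,Mar} and the rectifiability of the entropy dissipation in~\cite{DLR}.

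Without convexity, characteristics may emanate from contact discontinuities, and the one-sided estimate fails. B\'enilan and Crandall~\cite{BC} treated homogeneous fluxes, and Dafermos~\cite{DafInfl} treated fluxes with one inflection point of finite order. Both obtained $BV$ bounds for $f(u)-uf'(u)$. Cheng~\cite{Cheng} studied the $BV$ regularity of $f'(u)$ for one or two inflection points. Marconi~\cite[Theorem~2]{Mar} proved that $f'(u(t))\in BV_\loc$ whenever $f''$ has finitely many zeros, all of finite order.

This hypothesis cannot be dropped. The $BV$ regularity may fail for infinitely many inflection points~\cite{BM}, and even for a single flat one~\cite[Section~8]{Mar}. If $f$ is affine on no interval, then $u(t)\in BV^\Phi_\loc$ for a gauge depending on $f$, by~\cite[Theorem~1]{Mar}. That gauge, however, is smaller than every power as soon as $f''$ has a zero of infinite order.

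The optimal regularity of $f'(u)$ for a general smooth flux is stated as an open problem in the introduction of~\cite{Mar}. It is suggested there that the right space could be
\begin{equation}\label{eq:guess}
L^1\big(\R^+;BV^\Phi(\R)\big),\qquad\text{where }\ \Phi(-\eta\log\eta)=\eta\ \text{ for small }\eta .
\end{equation}
We are not aware of an earlier bound on the $p$-variation of $f'(u(t))$, for any finite $p$, that covers all smooth fluxes.

\head{Main result.} Throughout the paper, $k\in\{0,1,2,\dots\}$, $\alpha\in(0,1]$, and
\[
\kappa:=k+\alpha,\qquad q:=1+\frac1\kappa .
\]

\begin{theorem}[Regularity of the speed]\label{thm:main}
Let $f'\in C^{k,\alpha}_\loc(\R)$ and let $u$ be the entropy solution of~\eqref{eq:cl}. Then, for every $t>0$,
\[
f'(u(t))\in BV^{1/p}_\loc(\R)\qquad\text{for all }\ p>1+\frac1{k+\alpha}.
\]
\end{theorem}

The bound depends on $f$ and $u_0$ only through their norms, and there is a weak-type estimate at $p=q$. Both facts are recorded in Corollary~\ref{cor:weak}.

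\head{Sharpness of Theorem~\ref{thm:main}.} The exponent cannot be improved, even if one discards a null set of times.

\begin{theorem}[Counterexamples]\label{thm:sharp}
\begin{enumerate}
\item[i)] For all $k$ and $\alpha$ there are a flux with $f'\in C^{k,\alpha}(\R)$ and a compactly supported $u_0\in L^\infty(\R)$ such that, for a.e.\ $t\in(0,1)$,
\[
f'(u(t))\notin BV^{1/p}((0,1))\qquad\text{for all }\ 1\le p<q.
\]
\item[ii)] Let $\Phi$ be a gauge such that $\limsup_{\eta\to0}\Phi(\eta)/\eta^p=\infty$ for every $p>1$. Then there are $f\in C^\infty(\R)$ and a compactly supported $u_0\in L^\infty(\R)$ such that $f'(u(t))\notin BV^\Phi((0,1))$ for a.e.\ $t\in(0,1)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:sharp} together identify all admissible gauges for smooth fluxes.

\begin{corollary}[$C^\infty$ fluxes]\label{cor:smooth}
For a gauge $\Phi$, the following are equivalent:
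\begin{enumerate}
\item[i)] $\Phi(\eta)=O(\eta^p)$ as $\eta\to0$, for some $p>1$;
\item[ii)] for all $f\in C^\infty(\R)$ and $u_0\in L^\infty(\R)$, we have $f'(u(t))\in BV^\Phi_\loc(\R)$ for every $t>0$;
\item[iii)] for all $f\in C^\infty(\R)$ and $u_0\in L^\infty(\R)$, we have $f'(u(t))\in BV^\Phi_\loc(\R)$ for a.e.\ $t>0$.
\end{enumerate}
\end{corollary}

The gauge in~\eqref{eq:guess} behaves like $\eta/|\log\eta|$. Hence $f'(u)$ does not in general belong to the space~\eqref{eq:guess}.

\head{Counting the drops of the speed.} A pair of points $x<x'$ is called an \emph{$\eta$-drop} of a function $g$ if $g(x)-g(x')\ge\eta$, and an \emph{$\eta$-rise} if $g(x')-g(x)\ge\eta$. Pairs, or intervals, are \emph{non-overlapping} if the corresponding open intervals are disjoint. Oleinik's estimate controls the rises of the speed. For a general flux we control the drops instead, and Theorem~\ref{thm:main} is deduced from the following result.

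\begin{theorem}\label{thm:count}
Assume that $\|f'\|_{C^{k,\alpha}([-2,2])}\le1$ and that $u_0$ is $L$-periodic with $\|u_0\|_{L^\infty}\le1$. For every $t>0$ there is a set $E\subset[0,L)$ of full measure such that, for all $\eta\in(0,2]$, any family of non-overlapping $\eta$-drops of $f'(u(t))$ with endpoints in $E$ has at most
\[
2+C\,\frac Lt\,\eta^{-q}
\]
members. The constant $C$ depends only on $k$ and $\alpha$.
\end{theorem}

\head{Open question on the endpoint.} For fluxes of finite smoothness, the exponent $p=q$ is the only one left undecided. We prove a weak-type bound there, but we do not know whether the $q$-variation is always finite.

\head{Methods.} We do not describe the characteristics. We work with the viscous approximation, in which the level curves of the solution can be followed backward in time without crossing. The aim is to show that an $\eta$-drop occupies, at some earlier time, a length of order $t\eta^{q}$.

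The exponent comes from the scale $h\approx\eta^{1/\kappa}$. On intervals of length $h$, the function $f'$ is a polynomial of degree $k$ up to an error much smaller than $\eta$. At this resolution it has no flat points, whatever its actual zeros are. Comparison with the Taylor polynomial at such a scale is a known device. See~\cite{CJS,GG} for related estimates on roots of smooth functions, and~\cite[Section~3]{Bor}, where it yields Muckenhoupt bounds for $C^{k,\alpha}$ weights. Lemma~\ref{lem:poly} is the elementary form that we need.

Drops then arise in two ways. First, $u$ may go up and down across a range of values on which $f'$ varies. Such reversals are counted with Lemma~\ref{lem:length}, a viscous version of Marconi's length estimate~\cite[Section~3]{Mar}. The idea of counting oscillations through this estimate is also taken from~\cite{Mar}. The monotonicity of level curves on which it rests is the classical lap number principle, see~\cite{Mat}.

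Second, $u$ may pass monotonically through many inflection points. The length estimate does not see this, and it is here that a new argument is required. In Proposition~\ref{prop:drop} we apply the minimum principle, between two level curves, to a function generated by the scaling symmetry of the equation. The use of this symmetry for regularizing effects goes back to~\cite{BC}.

\head{Organization.} Section~\ref{sec:further} contains quantitative versions of Theorem~\ref{thm:main}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and the remaining statements in Section~\ref{sec:rest}.

\head{Notation.} We write $a:=f'$. The norm of $C^{k,\alpha}$ is the sum of the supremum norms of the derivatives of orders $0,\dots,k$ and the H\"older seminorm of the $k$-th derivative. For a compact interval $V$ with length $|V|$, we put
\[
\omega(V):=\osc_V a,\qquad d(V):=\max_V|f-\ell_V|,
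\]
where $\ell_V$ is the affine function that agrees with $f$ at the endpoints of $V$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $k$ and $\alpha$. Entropy solutions are understood in the sense of Kru\v{z}kov~\cite{Kru} and are taken continuous in time with values in $L^1_\loc$. We use their uniqueness, the maximum principle and the finite speed of propagation without further comment, see~\cite[Chapter~6]{Daf}.

\section{Further results}\label{sec:further}

\subsection{A uniform estimate at the endpoint}

\begin{corollary}\label{cor:weak}
Let $M,K>0$ satisfy $\|u_0\|_{L^\infty}\le M$ and $\|f'(M\,\cdot)\|_{C^{k,\alpha}([-2,2])}\le K$. Let $t>0$ and let $I$ be a bounded open interval. There is a set $E\subset I$ of full measure such that, for every $\eta>0$, any family of non-overlapping $\eta$-drops and $\eta$-rises of $f'(u(t))$ with endpoints in $E$ has at most
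\[
C\Big(1+\frac{|I|}{Kt}\Big)\Big(\frac K\eta\Big)^{q}
\]
members. Moreover, for every $p>q$,
\begin{equation}\label{eq:varp}
\Var_p\big(f'(u(t));I\big)\le C(k,\alpha,p)\,K^p\Big(1+\frac{|I|}{Kt}\Big).
\end{equation}
\end{corollary}

Thus the rate $1/t$ of the convex case persists for every flux.

\subsection{Fractional Sobolev regularity}

If $I'\Subset I$ and $|y|$ is small, then splitting $I'$ into arithmetic progressions of step $y$ gives
\[
\int_{I'}|g(x+y)-g(x)|^p\dx\le|y|\Var_p(g;I).
\]
Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
If $f'\in C^{k,\alpha}_\loc(\R)$ and $t>0$, then $f'(u(t))\in W^{s,p}_\loc(\R)$ for all $p>q$ and $0<s<1/p$. If $f\in C^\infty(\R)$, then $f'(u(t))\in W^{s,1}_\loc(\R)$ for all $0<s<1$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We first compare the flux with polynomials and construct the level curves. We then count the reversals in Proposition~\ref{prop:rev}. Finally, Proposition~\ref{prop:drop} shows that three consecutive drops force either a reversal or a long interval at an earlier time.

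Until the last proof of this section, we assume that $f\in C^\infty(\R)$ with $\|a\|_{C^{k,\alpha}([-1,1])}\le1$. We let $\ve>0$, and we denote by $u$ a smooth solution of
\begin{equation}\label{eq:visc}
u_s+f(u)_x=\ve u_{xx}\qquad\text{in }[0,\infty)\times\R
\end{equation}
that is $L$-periodic in $x$ and satisfies $|u|\le1$. These assumptions, and the function $a(u)$, are unchanged under the symmetry
\begin{equation}\label{eq:sym}
(u,f)\longmapsto\big(-u,\,-f(-\,\cdot)\big).
\end{equation}

\begin{lemma}\label{lem:poly}
There are $c_0,c_1\in(0,1)$, depending only on $k$ and $\alpha$, such that the function $h(\theta):=c_0\theta^{1/\kappa}$ satisfies $h(2)\le1$ and has the following properties. If $\theta\in(0,2]$ and $V\subset[-1,1]$ is an interval with $\omega(V)\ge\theta$, then
\begin{enumerate}
\item[i)] $d(V)\ge c_1\theta\min\{|V|,h(\theta)\}$;
\item[ii)] if $|V|\le h(\theta)$, then $\omega(W)\ge c_1\theta$ for every interval $W\subset V$ with $|W|\ge|V|/4$;
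\item[iii)] $|V|\ge h(\theta)^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h(\theta)$, so that $h^\kappa=c_0^\kappa\theta$.

i) Let $r=\min\{|V|,h\}$ and $g=f-\ell_V$. Any $v\in V$ belongs to an interval $W\subset V$ of length $r$. The Taylor polynomial $P$ of $g$ at $v$, of degree $k+1$, satisfies $|g-P|\le r^{\kappa+1}$ on $W$. By the equivalence of norms on polynomials of bounded degree,
\[
|g'(v)|=|P'(v)|\le\frac Cr\max_W|P|\le C\Big(\frac{d(V)}r+c_0^\kappa\theta\Big).
\]
Since $\theta\le\osc_Vg'\le2\max_V|g'|$, the claim follows if $c_0$ is small.

ii) Let $P$ be the Taylor polynomial of $a$, of degree $k$, at a point of $V$. Then $|a-P|\le c_0^\kappa\theta$ on $V$, and $\osc_VP\le C\osc_WP$. Hence $\theta\le C\omega(W)+Cc_0^\kappa\theta$, and we conclude in the same way.

iii) If $k=0$, then $\theta\le|V|^\kappa$ and so $|V|\ge h$. If $k\ge1$, then $|a'|\le1$ and so $|V|\ge\theta\ge h^\kappa\ge h^{k+1}$.
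\end{proof}

By~\eqref{eq:visc}, there is a smooth function $U$ on $[0,\infty)\times\R$ with
\[
U_x=u,\qquad U_s=-z,\qquad\text{where }\ z:=f(u)-\ve u_x .
\]
We put $G:=xu-U$. If $u(s,y)=w$ and $u(s,y')=w'$, then
\begin{equation}\label{eq:two}
G(s,y')-G(s,y)=y(w'-w)+\int_y^{y'}\big(w'-u(s,x)\big)\dx .
\end{equation}
Consequently, if $u(s,y_i)=w_i$ for $i=1,2$ and $u(s,y)=\mu_1w_1+\mu_2w_2$ with $\mu_1+\mu_2=1$, then
\begin{equation}\label{eq:three}
\mu_1G(s,y_1)+\mu_2G(s,y_2)-G(s,y)=\sum_{i=1}^2\mu_i\int_y^{y_i}\big(w_i-u(s,x)\big)\dx .
\end{equation}

Given $0\le s_0<s_1$, we call a number $v$ \emph{regular} if it is a regular value of $u$ on $[s_0,s_1]\times\R$, of $u(s_0,\cdot)$, and of $u(s_1,\cdot)$. By Sard's theorem, almost every $v$ is regular.

\begin{lemma}\label{lem:curves}
Let $v$ be regular and $u(s_1,\xi)=v$. The connected component of $\{u=v\}$ in $[s_0,s_1]\times\R$ that contains $(s_1,\xi)$ is the graph of a continuous function $X:[s_0,s_1]\to\R$. If $u_x(s_1,\xi)>0$, then $z\le f(v)$ on this graph, and the function
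\[
s\longmapsto G(s,X(s))-sf(v)
\]
is non-increasing. If $u_x(s_1,\xi)<0$, then $z\ge f(v)$ on the graph, and the same function is non-decreasing.
\end{lemma}

\begin{proof}
On the cylinder $[s_0,s_1]\times(\R/L\mathbb Z)$, the level set is a compact one-dimensional manifold transversal to the boundary. Hence the component in question is a compact smooth arc $\Gamma$ that starts at $(s_1,\xi)$ and ends on the boundary of the strip.

Suppose that, as we move along $\Gamma$ from $(s_1,\xi)$, the coordinate $s$ is not non-increasing. Then some subarc has both endpoints on a line $\{s=s'\}$ and all its other points in $\{s<s'\}$. Together with a segment of that line, it bounds a domain whose parabolic boundary lies in $\Gamma$. The maximum principle gives $u\equiv v$ in this domain, which is impossible since $\nabla u\neq0$ on $\Gamma$. Furthermore, $\Gamma$ contains no segment of a line $\{s=s'\}$. Indeed, on such a segment $u_x=u_{xx}=0$, and hence also $u_s=0$.

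Thus $s$ is strictly decreasing along $\Gamma$, and $\Gamma$ is a graph over $[s_0,s_1]$. The vector $(u_x,-u_s)$ is a non-vanishing tangent field to $\Gamma$, so $u_x$ does not change sign on $\Gamma$. Finally, along $\Gamma$ we have $\mathrm du=0$, and therefore
\[
\mathrm dG=z\,\mathrm ds=(f(v)-\ve u_x)\,\mathrm ds.\qedhere
\]
\end{proof}

We call $X$ the \emph{level curve} issuing from $\xi$. It is \emph{ascending} if $u_x(s_1,\xi)>0$ and \emph{descending} otherwise. Level curves issuing from distinct points are disjoint, so they keep their order. Together with periodicity, this gives the following fact.
\begin{quote}
$(*)$ Consider non-overlapping intervals contained in an interval of length $L$, and suppose that level curves issue from their endpoints at time $s_1$. Then the intervals bounded by these curves at time $s_0$ are again non-overlapping and contained in an interval of length $L$.
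\end{quote}

The next lemma is the viscous version of the length estimate of~\cite{Mar}.

\begin{lemma}\label{lem:length}
Let $v$ be regular and let $I$ be a bounded connected component of $\{u(s_1,\cdot)>v\}$. Let $J$ be the closed interval bounded at time $s_0$ by the level curves issuing from the endpoints of $I$. Put $\beta=\max_Iu(s_1,\cdot)$ and $\beta'=\max_Ju(s_0,\cdot)$. Then $\beta\le\beta'$ and
\[
(s_1-s_0)\,d([v,\beta])\le(\beta'-v)\big(|I|+|J|\big).
\]
\end{lemma}

\begin{proof}
The inequality $\beta\le\beta'$ is the maximum principle between the two curves. Let $w_1=v$ and take regular values $w,w_2$ with $v<w<w_2<\beta$. Write $w=\mu_1w_1+\mu_2w_2$ with $\mu_1+\mu_2=1$, and put
\[
\delta=f(w)-\mu_1f(w_1)-\mu_2f(w_2).
\]
We shall choose level curves $X_1,X_2,X$ with levels $w_1,w_2,w$, and consider
\[
D(s)=\mu_1G(s,X_1(s))+\mu_2G(s,X_2(s))-G(s,X(s)).
\]

Suppose that $\delta\ge0$. Let $X_1$ issue from the left endpoint of $I$, let $X_2$ issue from the first point of $I$ where $u=w_2$, and let $X$ issue from the last point of $I$ where $u=w$. Then $X_1<X_2<X$. The first two curves are ascending and the third is descending. By Lemma~\ref{lem:curves},
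\[
(s_1-s_0)\delta\le D(s_0)-D(s_1).
\]
By~\eqref{eq:three}, we have $D=\sum_i\mu_i\int_{X_i}^X(u-w_i)\dx$. Since $u(s_0,\cdot)\le\beta'$ on $J$ and $u(s_1,\cdot)\ge v$ on $I$,
\[
D(s_0)\le(\beta'-v)|J|,\qquad -D(s_1)\le(w_2-v)|I| .
\]

Suppose that $\delta<0$. Let $X_1$ issue from the right endpoint of $I$, let $X_2$ issue from the last point where $u=w_2$, and let $X$ issue from the first point where $u=w$. Now $X<X_2<X_1$, and only $X$ is ascending. Hence $(s_1-s_0)|\delta|\le D(s_1)-D(s_0)$. From $D=\sum_i\mu_i\int_X^{X_i}(w_i-u)\dx$ we get $D(s_1)\le(w_2-v)|I|$ and $-D(s_0)\le(\beta'-v)|J|$.

In both cases $(s_1-s_0)|\delta|\le(\beta'-v)(|I|+|J|)$. It remains to let $w_2\to\beta$ and take the supremum over $w$.
\end{proof}

We say that an interval of values $V=[v,v']$ is \emph{crossed upward} in an interval $I$ at time $t$ if there are $x<x'$ in $I$ with $u(t,x)\le v$ and $u(t,x')\ge v'$. It is \emph{crossed downward} if there are such points with $x>x'$. We say that $I$ \emph{contains a $\theta$-reversal} at time $t$ if some $V$ with $\omega(V)\ge\theta$ is crossed in $I$ in both directions.

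\begin{proposition}\label{prop:rev}
Let $t>0$ and $\theta\in(0,2]$. Consider a family of non-overlapping intervals contained in an interval of length $L$. If each of them contains a $\theta$-reversal at time $t$, then the family has at most $CLt^{-1}\theta^{-q}$ members.
\end{proposition}

\begin{proof}
If $V$ is crossed in both directions, there are points $x_1<x_2<x_3$ of one of two kinds. Either $u(t,x_1),u(t,x_3)\le\min V$ and $u(t,x_2)\ge\max V$, or $u(t,x_1),u(t,x_3)\ge\max V$ and $u(t,x_2)\le\min V$. In view of~\eqref{eq:sym}, it suffices to count the members of the first kind.

Put $m=k+1$, $\tau=t/m$, $t_i=t-i\tau$ and $h=h(\theta/2)$. Fix a member of the family. Choose $v$ slightly larger than $\min V$, regular for all the time intervals $[t_{i+1},t_i]$, and such that $\omega([v,\max V])\ge\theta/2$. Let $I_0$ be the component of $\{u(t_0,\cdot)>v\}$ that contains $x_2$, so that $I_0\subset(x_1,x_3)$.

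Given $I_i$ with $i<m$, let $J_{i+1}$ be the interval bounded at time $t_{i+1}$ by the level curves issuing from the endpoints of $I_i$. Let $I_{i+1}\subset J_{i+1}$ be a component of $\{u(t_{i+1},\cdot)>v\}$ on which the maximum of $u(t_{i+1},\cdot)$ over $J_{i+1}$ is attained. Put $b_i=\max_{I_i}u(t_i,\cdot)-v$. By Lemma~\ref{lem:poly}~iii) and Lemma~\ref{lem:length},
\[
h^m\le b_0\le b_1\le\dots\le b_m\le2 .
\]
Hence $b_i/b_{i+1}\ge h/2$ for some $i<m$. Since also $h/b_{i+1}\ge h/2$, Lemma~\ref{lem:length} and Lemma~\ref{lem:poly}~i) give, for this $i$,
\[
|I_i|+|J_{i+1}|\ge\frac{\tau\,d([v,v+b_i])}{b_{i+1}}\ge\frac{c_1\tau\theta}2\cdot\frac{\min\{b_i,h\}}{b_{i+1}}\ge\frac{c_1\tau\theta h}4=c\,t\,\theta^q .
\]
On the other hand, by $(*)$, the sum of $\sum_{i<m}(|I_i|+|J_{i+1}|)$ over all members is at most $2mL$.
\end{proof}

We come to the main step. Inside a viscous shock, $u$ takes values that disappear in the limit $\ve\to0$. The condition on $\ve u_x$ below excludes such points.

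\begin{proposition}\label{prop:drop}
For $t>0$ and $\eta\in(0,2]$ there is $\delta_0=\delta_0(t,\eta,k,\alpha)>0$ with the following property. Let $(x_j,x_j')$, $j=1,2,3$, be $\eta$-drops of $a(u(t,\cdot))$ with $x_1'\le x_2$ and $x_2'\le x_3$. Assume that
\[
\sqrt\ve\le\delta_0,\qquad\ve|u_x(t,x_2)|\le\delta_0,\qquad\ve|u_x(t,x_2')|\le\delta_0 .
\]
Then at least one of the following holds:
\begin{enumerate}
\item[a)] the interval $[x_1,x_3']$ contains an $\eta/2$-reversal at time $t$;
\item[b)] two level curves issuing at time $t$ from points of $[x_1,x_3']$ bound, at time $t/2$, an interval $J$ which either satisfies $|J|\ge ct\eta^q$ or contains a $c\eta$-reversal at time $t/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a) fails. Put
\[
\tau=t/2,\qquad h=h(\eta/32),\qquad b=h^{k+1},\qquad\delta_0=\frac{\tau\eta b}{16(t+1)} .
\]
Regular values will refer to the time interval $[\tau,t]$. Let $v=u(t,x_2)$ and $v'=u(t,x_2')$, so that $a(v)-a(v')\ge\eta$. By~\eqref{eq:sym}, we may assume that $v<v'$.

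\head{Step 1: Four levels.} One of the points $x_1,x_1'$, which we call $\bar x$, satisfies $|a(\bar v)-a(v)|\ge\eta/2$, where $\bar v=u(t,\bar x)$. If $\bar v>v$, then $[v,\min\{\bar v,v'\}]$ is crossed downward in $[\bar x,x_2]$ and upward in $[x_2,x_2']$, and a) holds. Therefore $\bar v<v$. In the same way, at one of the points $x_3,x_3'$ the function $u(t,\cdot)$ takes a value $\bar v'>v'$ with $|a(\bar v')-a(v')|\ge\eta/2$.

The quantity $\omega(V)$ depends continuously on the endpoints of $V$. We can thus choose regular values
\[
\bar v<w_1<w_2<v<v'<w_3<w_4<\bar v'
\]
such that $\omega([w_2,v])$ and $\omega([v',w_3])$ lie in $(\eta/32,\eta/16)$, while $\omega([w_1,v])$ and $\omega([v',w_4])$ lie in $(3\eta/32,\eta/8)$. By the subadditivity of $\omega$,
\begin{equation}\label{eq:four}
\omega(V)\ge\eta/32\qquad\text{for }V=[w_1,w_2],\ [w_2,v],\ [v',w_3],\ [w_3,w_4].
\end{equation}

Let $\sigma=(f(v')-f(v))/(v'-v)$. At least one of the inequalities $\sigma\le a(v)-\eta/2$ and $\sigma\ge a(v')+\eta/2$ holds. We set
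\[
(x_*,v_*,\lambda)=\begin{cases}(x_2,\ v,\ a(v)-\eta/4)&\text{if }\sigma\le a(v)-\eta/2,\\ (x_2',\ v',\ a(v')+\eta/4)&\text{otherwise.}\end{cases}
\]
In both cases $a-\lambda\ge\eta/8$ on $[w_1,v]$ and $a-\lambda\le-\eta/8$ on $[v',w_4]$. Moreover, $\sigma-\lambda\le-\eta/4$ in the first case and $\sigma-\lambda\ge\eta/4$ in the second. It follows that
\begin{equation}\label{eq:tent}
f(v_*)+\lambda(w_i-v_*)-f(w_i)\ge\frac\eta8|w_i-v_*|,\qquad i=1,\dots,4 .
\end{equation}
By~\eqref{eq:four} and Lemma~\ref{lem:poly}~iii), we also have $|w_i-v_*|\ge b$ for all $i$.

\head{Step 2: The minimum principle.} For $i=1,2$, let $\xi_i$ be the last point to the left of $x_*$ at which $u(t,\cdot)=w_i$. For $i=3,4$, let $\xi_i$ be the first such point to the right of $x_*$. These points lie in $[x_1,x_3']$ and satisfy $\xi_1<\xi_2<x_*<\xi_3<\xi_4$. By their choice,
\begin{equation}\label{eq:sign}
\int_{x_*}^{\xi_i}\big(w_i-u(t,x)\big)\dx\ge0,\qquad i=1,\dots,4,
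\end{equation}
and the level curves $X_i$ issuing from them are ascending. Put $y_i=X_i(\tau)$ and $J=[y_1,y_4]$.

On $[\tau,t]\times\R$ we define
\[
Z:=G-(s-\tau)z-\ell(u),\qquad\text{where }\ \ell(w):=G(t,x_*)-\tau f(v_*)+(x_*-\tau\lambda)(w-v_*).
\]
Then $Z(t,x_*)=\tau\ve u_x(t,x_*)\le\tau\delta_0$. On the curve $X_i$, we use Lemma~\ref{lem:curves}, then~\eqref{eq:two} and~\eqref{eq:sign}, and finally~\eqref{eq:tent}, to obtain
\begin{align}
Z(s,X_i(s))&\ge G(s,X_i(s))-(s-\tau)f(w_i)-\ell(w_i)\notag\\
&\ge G(t,\xi_i)-\tau f(w_i)-\ell(w_i)\notag\\
&\ge\tau\big(f(v_*)+\lambda(w_i-v_*)-f(w_i)\big)\ \ge\ \frac{\tau\eta}8|w_i-v_*| .\label{eq:lateral}
\end{align}

Consider the linear operator $\cP=\partial_s+a(u)\partial_x-\ve\partial_x^2$. Direct computation gives
\[
\cP u=0,\qquad\cP z=0,\qquad\cP(u^2)=-2\ve u_x^2,\qquad\cP U=ua(u)-f(u),\qquad\cP(xu)=ua(u)-2\ve u_x .
\]
Hence $\cP G=f(u)-2\ve u_x$ and $\cP Z=\cP G-z=-\ve u_x$. The function
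\[
\widetilde Z:=Z+\sqrt\ve\,(s-\tau+1-u^2)\ \ge\ Z
\]
therefore satisfies
\[
\cP\widetilde Z=\sqrt\ve\,\big(1-\sqrt\ve\,u_x+2\ve u_x^2\big)>0 .
\]
We have $\widetilde Z(t,x_*)\le(t+1)\delta_0=\tau\eta b/16$. By~\eqref{eq:lateral}, we have $\widetilde Z\ge\tau\eta b/8$ on $X_2$ and $X_3$. The minimum principle in the region between these two curves yields a point $y\in(y_2,y_3)$ such that
\begin{equation}\label{eq:low}
Z(\tau,y)\le\frac{\tau\eta b}{16}.
\end{equation}

\head{Step 3: The solution at time $t/2$.} In this step all functions are evaluated at time $\tau$. Let $w=u(y)$. If $w\le w_1$, then $[w_1,w_2]$ is crossed upward in $[y_1,y_2]$ and downward in $[y_2,y]$. If $w\ge w_4$, then $[w_3,w_4]$ is crossed downward in $[y,y_3]$ and upward in $[y_3,y_4]$. In either case b) follows from~\eqref{eq:four}.

We may thus write $w=\mu_1w_1+\mu_4w_4$ with $\mu_1,\mu_4>0$ and $\mu_1+\mu_4=1$. Put
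\[
r:=\mu_1(v_*-w_1)+\mu_4(w_4-v_*).
\]
Directly from this definition,
\begin{equation}\label{eq:r}
r\ge\min\{v_*-w_1,\,w_4-v_*\}\ge b,\qquad r\ge|w-v_*|,\qquad r\ge\mu_1\mu_4(w_4-w_1).
\end{equation}
Note that the last quantity equals both $\mu_1(w-w_1)$ and $\mu_4(w_4-w)$. Let
\[
B:=\max\Big\{\max_{[y_1,y]}u-w,\ \ w-\min_{[y,y_4]}u\Big\}\in[0,2].
\]
At time $\tau$ we have $Z=G-\ell(u)$, and $\ell$ is affine. By~\eqref{eq:lateral}, \eqref{eq:low}, \eqref{eq:three} and~\eqref{eq:r},
\begin{align*}
\frac{\tau\eta r}{16}&\le\mu_1Z(y_1)+\mu_4Z(y_4)-Z(y)\\
&=\mu_1\int_{y_1}^y(u-w_1)\dx+\mu_4\int_y^{y_4}(w_4-u)\dx\ \le\ (r+B)|J| .
\end{align*}

If $|J|\ge\tau\eta h/256$, then b) holds, because $\eta h=c\eta^q$. Otherwise $r+B\ge16r/h$. Since $h\le1$ and $B\le2$, this implies
\[
B\ge r\qquad\text{and}\qquad4r\le h .
\]
Recall that $u(y_1)<w<u(y_4)$. As $B\ge r$, one of the intervals $[w,w+r]$ and $[w-r,w]$ is crossed in $J$ in both directions. Call it $W$, and let $V=[v_*-2r,v_*+2r]\cap[-1,1]$. By~\eqref{eq:r}, the interval $V$ contains $W$ and at least one of $[w_1,v_*]$ and $[v_*,w_4]$. Hence $\omega(V)\ge\eta/32$, $|V|\le h$ and $|W|\ge|V|/4$. Lemma~\ref{lem:poly}~ii) gives $\omega(W)\ge c_1\eta/32$, so b) holds in this case as well.
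\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Now $f$ and $u$ are as in the statement of the theorem. For $\ve\in(0,1)$, let $f_\ve$ be a mollification of $f$ at scale $\ve$. Then $\|f_\ve'\|_{C^{k,\alpha}([-1,1])}\le1$ and $f_\ve\to f$ in $C^1([-1,1])$. Let $u^\ve$ solve~\eqref{eq:visc} with the flux $f_\ve$ and with the initial datum obtained by mollifying $u_0$ at scale $\sqrt\ve$.

We use the standard properties of the vanishing viscosity method, see~\cite{Kru} and~\cite[Chapter~6]{Daf}. The function $u^\ve$ is smooth, $L$-periodic and bounded by $1$. Its total variation over a period does not increase in time. Finally, $u^\ve(t)\to u(t)$ in $L^1(0,L)$. In particular,
\[
\int_0^L\ve|u^\ve_x(t,x)|\dx\le CL\sqrt\ve .
\]
Along a sequence $\ve\to0$, we therefore have $u^\ve(t,x)\to u(t,x)$ and $\ve u_x^\ve(t,x)\to0$ for all $x$ in a set $E\subset[0,L)$ of full measure.

Take $N$ non-overlapping $\eta$-drops of $a(u(t))$ with endpoints in $E$. For small $\ve$ in the sequence, they are $\eta/2$-drops of $f_\ve'(u^\ve(t))$, and the smallness assumptions of Proposition~\ref{prop:drop} hold at all their endpoints. Group the drops into $\lfloor N/3\rfloor$ consecutive triples, and apply that proposition to each triple with $\eta/2$ in place of $\eta$.

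By Proposition~\ref{prop:rev}, alternative a) occurs for at most $CLt^{-1}\eta^{-q}$ triples. By $(*)$, the intervals $J$ of the remaining triples are non-overlapping and lie in an interval of length $L$. Hence at most $CLt^{-1}\eta^{-q}$ of them have length at least $ct\eta^q$. The others are counted by Proposition~\ref{prop:rev} at time $t/2$. Altogether, $\lfloor N/3\rfloor\le CLt^{-1}\eta^{-q}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to prove the quantitative statement.

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The function $u(s/K,x)/M$ is an entropy solution for the flux $f(M\,\cdot)/(MK)$. We may therefore assume that $M=K=1$, so that all speeds are at most $1$. The restriction of $u(t)$ to $I$ then depends only on the values of $u_0$ on $I+(-t,t)$. Hence we may also assume that $u_0$ is periodic with period $L=|I|+2t$ and, after a translation, that $I\subset[0,L)$.

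Let $g=a(u(t))$ and $A=1+|I|/t$. By Theorem~\ref{thm:count}, there is a set $E\subset I$ of full measure on which $|g|\le1$ and on which, for every $\theta>0$, there are at most $CA\theta^{-q}$ non-overlapping $\theta$-drops of $g$.

Let $\eta\le2$, and consider $N$ non-overlapping $\eta$-rises $(x_j,x_j')$ in $E$, listed from left to right. The numbers $d_j=g(x_j')-g(x_{j+1})$ satisfy
\[
\sum_{j<N}d_j=\sum_{j\le N}\big(g(x_j')-g(x_j)\big)-\big(g(x_N')-g(x_1)\big)\ge N\eta-2 .
\]
The terms with $d_j<\eta/2$ contribute at most $N\eta/2$. The others correspond to non-overlapping drops. Sorting them by dyadic size and using $q>1$, we get
\[
\frac{N\eta}2\le2+\sum_{i\ge0}2^i\eta\cdot CA\,(2^{i-1}\eta)^{-q}\le CA\eta^{1-q}.
\]
This proves the first assertion. Sorting the increments of $g$ by dyadic size once more, we find, for $p>q$,
\[
\Var_p(g;I)\le\sum_{i\ge0}2^{(1-i)p}\cdot CA\,2^{iq}\le C(k,\alpha,p)A ,
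\]
which is~\eqref{eq:varp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:smooth}}

A jump from a left state $u^-$ to a right state $u^+$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac{f(w)-f(u^-)}{w-u^-}\ \ge\ \sigma:=\frac{f(u^+)-f(u^-)}{u^+-u^-}\ \ge\ \frac{f(w)-f(u^+)}{w-u^+}
\end{equation}
for all $w$ strictly between $u^-$ and $u^+$. In that case $a(u^-)\ge\sigma\ge a(u^+)$. If $u_0\in BV_\loc(\R)\cap L^\infty(\R)$, then $u(t)\in BV_\loc(\R)$, and for a.e.\ $t>0$ all the jumps of $u(t)$ are admissible. This is the entropy condition on the jump set of a $BV$ solution~\cite[Chapters~4, 6 and~8]{Daf}, combined with the slicing theorem for $BV$ functions~\cite[Theorem~3.108]{AFP}.

\begin{lemma}\label{lem:peak}
Let $f\in C^1(\R)$, and let $g\in BV((y_0,y_1))$ have only admissible jumps. Assume that $\lambda\le a(g)\le\lambda'$ a.e. Let $\beta=\esssup g$, and let $w<\beta$ satisfy $g(y_0+)\le w$ and $g(y_1-)\le w$. Then
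\[
\lambda\le\frac{f(\beta)-f(w)}{\beta-w}\le\lambda' .
\]
\end{lemma}

\begin{proof}
The function $m(x)=\max\{w,\esssup_{(y_0,x)}g\}$ increases from $w$ to $\beta$. Let $R$ be the closure of its range. Every point of $R\setminus\{w\}$ belongs to the essential range of $g$, so $a\le\lambda'$ on $R\setminus\{w\}$.

Every component $(w',w'')$ of $[w,\beta]\setminus R$ comes from a point $x$ with $g(x-)\le w'<w''=g(x+)$. By~\eqref{eq:adm},
\[
f(w'')-f(w')\le a(g(x-))(w''-w')\le\lambda'(w''-w').
\]
Integrating $a$ over $R$ and summing over the components, we obtain the upper bound.

For the lower bound, we use $\esssup_{(x,y_1)}g$ instead. The components now come from points with $g(x+)\le w'<w''=g(x-)$, and~\eqref{eq:adm} gives $f(w'')-f(w')\ge a(g(x+))(w''-w')\ge\lambda(w''-w')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a smooth function $\chi:\R\to[0,1]$ supported in $[\frac12,1]$ and equal to $1$ on $[\frac58,\frac78]$. Put
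\[
K_n=2^{-n}[\tfrac12,1],\qquad K_n'=2^{-n}[\tfrac58,\tfrac78].
\]
These intervals will serve both as ranges of values and as regions in space. Let $\eta_n,h_n>0$ satisfy $\eta_n,h_n\le16^{-n}$ for $n\ge n_0$, where $n_0$ is large. We define
\[
f(v)=\sum_{n\ge n_0}\eta_nh_n\,\chi(2^nv)\sin(v/h_n).
\]
The $n$-th term is supported in $K_n$, and its $j$-th derivative is bounded by $C(j,\chi)\,\eta_nh_n^{1-j}$. In particular, $f\in C^1(\R)$ and $|a|\le C(\chi)16^{-n}$ on $[0,2^{-n}]$.

\head{Step 1: The solution.} Let $l_n=2^{n+5}\eta_nh_n$. Let $u_n$ be the entropy solution whose initial datum is equal to $\frac582^{-n}$ and $\frac782^{-n}$ on alternate intervals of length $l_n$. We call these intervals \emph{low} and \emph{high}, respectively. The solution $u_n$ takes values in $K_n'$. Put also $u_{n_0-1}=0$. We let $u_0=u_n(0,\cdot)$ on $K_n$ for $n\ge n_0$, and $u_0=0$ elsewhere. We claim that
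\begin{equation}\label{eq:glue}
u=u_n\qquad\text{on }[0,1]\times K_n',\quad n\ge n_0 .
\end{equation}

For $n\ge n_0-1$, let $\tilde u_n$ be the entropy solution with datum $u_{n+1}(0,\cdot)$ to the left of $2^{-n-1}$ and $u_n(0,\cdot)$ to the right. It takes values in $[0,2^{-n}]$, where the speeds are smaller than $2^{-n-4}$ if $n_0$ is large. Hence, for $t\le1$, it coincides with $u_{n+1}$ for $x\le\frac782^{-n-1}$ and with $u_n$ for $x\ge\frac582^{-n}$.

Consider the function equal to $\tilde u_n$ for $\frac342^{-n-1}\le x\le\frac342^{-n}$, $n\ge n_0-1$, and to $0$ for all other $x$. For $t\le1$ it satisfies the entropy inequalities away from the line $\{x=0\}$. It tends to $0$ uniformly as $x\to0$, so it satisfies them across this line as well. By uniqueness it equals $u$, which proves~\eqref{eq:glue}.

\head{Step 2: Oscillations of the speed.} Fix $t\in(0,1)$ such that, for all $n$, the jumps of $u_n(t)$ are admissible. Almost every $t$ has this property. We have $|f(u_n)|\le\eta_nh_n$. By the conservation law, the mean value of $u_n$ over a low or high interval changes by at most $2\eta_nh_n/l_n=2^{-n-4}$ up to time $t$. So at time $t$ it is at most $\frac{11}{16}2^{-n}$ on low intervals and at least $\frac{13}{16}2^{-n}$ on high ones.

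Take a high interval together with its two neighbours. In the two neighbours, choose continuity points $y_0<y_1$ of $u_n(t)$ at which $u_n(t)\le\frac{11}{16}2^{-n}$. Then $\beta=\esssup_{(y_0,y_1)}u_n(t)\ge\frac{13}{16}2^{-n}$. Since $2\pi h_n\le2^{-n-3}$, Lemma~\ref{lem:peak} applies to every $w\in[\beta-2\pi h_n,\beta)$. On this range $f(w)=\eta_nh_n\sin(w/h_n)$.

For $w=\beta-2\pi h_n$, the difference quotient in the lemma vanishes. For some other $w$ in the range we have $|f(\beta)-f(w)|\ge\eta_nh_n$, and the quotient has modulus at least $\eta_n/(2\pi)$. Therefore the essential oscillation of $a(u_n(t))$ on $(y_0,y_1)$ is at least $\eta_n/(2\pi)>\eta_n/7$.

The interval $K_n'$ contains at least $2^{-n-2}/(8l_n)$ disjoint triples of this kind. By~\eqref{eq:glue}, for every gauge $\Phi$ and every $n\ge n_0$,
\begin{equation}\label{eq:lower}
\Var_\Phi\big(a(u(t));(0,1)\big)\ge2^{-2n-10}\,\frac{\Phi(\eta_n/7)}{\eta_nh_n}.
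\end{equation}

\head{Step 3: Choice of the parameters.} For i), take $h_n=2^{-n^2}$ and $\eta_n=h_n^\kappa$. The derivatives of orders $k+1$ and $k+2$ of the $n$-th term of $f$ are $O(h_n^\alpha)$ and $O(h_n^{\alpha-1})$, respectively. So the terms are uniformly bounded in $C^{k+1,\alpha}$. Their supports do not overlap, and hence $f'\in C^{k,\alpha}(\R)$. For $\Phi(\eta)=\eta^p$, the right-hand side of~\eqref{eq:lower} is a constant multiple of $4^{-n}h_n^{\kappa(p-1)-1}$. This tends to infinity whenever $p<q$.

For ii), the assumption on $\Phi$ allows us to choose $\eta_n\le2^{-n^3}$ with $\Phi(\eta_n/7)\ge\eta_n^{1+1/(2n)}$. Put $h_n=\eta_n^{1/n}\le2^{-n^2}$. The $j$-th derivative of the $n$-th term is $O(h_n^{n+1-j})$, so $f\in C^\infty(\R)$. The right-hand side of~\eqref{eq:lower} is at least $2^{-2n-10}h_n^{-1/2}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
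Assume i), and choose $k$ so large that $1+1/(k+1)<p$. Theorem~\ref{thm:main} with $\alpha=1$ then gives ii). Clearly ii) implies iii). If i) fails, then Theorem~\ref{thm:sharp}~ii) shows that iii) fails.
\end{proof}

\end{document}
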